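\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\curl}{\mathop{\rm curl}\nolimits}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[1]{\medskip\noindent{\it #1.}\ }
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\begin{document}

\title[]{Light closed on itself: Bending filaments into (3+0)D electromagnetic solitons of exponentially long life.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a filament of light can close into a torus in a homogeneous, isotropic, transparent medium. For every large integer $m$, the full Maxwell equations have a smooth monochromatic solution concentrated near a circle, along which its phase turns $m$ times. Its radius and the energy of its core are of order $m$, and its radiation tail is exponentially small in $m$. The media include saturated Kerr laws with any ratio $0<\eta\le1$ of magnetic to electric susceptibility, above an explicit saturation level.

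For equal susceptibilities the torus solves the time-dependent equations with an instantaneous response. It yields solutions of finite energy whose core stays at rest, exactly periodic, for a time exponential in the energy.

The tail of a monochromatic solution cannot be removed, and a weak magnetic nonlinearity cannot close a saturated Kerr filament.
\end{abstract}
\maketitle

\section{Introduction}
In a uniform linear medium, a pulse of light spreads and leaves every bounded region. A nonlinear index can stop the transverse spreading, which gives a filament, or (2+1)D soliton \cite{Chiao,Stuart}. Moret-Bailly \cite{MB} proposed that a small magnetic nonlinearity bends a filament into a torus at rest, a (3+0)D soliton with quantized energy. His argument is heuristic: it takes the rigidity of the filament from experiment and neglects radiation. We construct the torus as an exact solution, allow a magnetic effect as large as the electric one, and bound the radiation.

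\medskip

In homogeneous media, solutions of finite energy are known when the linear permittivity is negative or zero, so that weak light cannot propagate \cite{BDPR,MSS,Marini}. For a transparent background, Ev\'equoz and Weth \cite{EW} found $L^p$ solutions of the nonlinear Helmholtz equation, and Mandel \cite{Mandel} did so for Maxwell's equations with a time-averaged, power-like response. These results give neither a toroidal core nor an exponentially small tail. Nonlinear beams with circular paths were studied in two dimensions \cite{Kaminer}. For an instantaneous response, exact breathers are known in waveguides, along which they are not localized \cite{OR}. We know of no earlier proof that a uniform transparent dielectric can trap light at rest for exponentially long times.

Several ideas are borrowed. A slowly leaking ring of light is Wheeler's geon \cite{Wheeler}, which is held by gravitation. The radius is selected as for vortons \cite{Davis} and for solutions concentrating on spheres \cite{AMN}. We view a soliton as a mode of the waveguide it induces \cite{Snyder} and optimize that waveguide, as in Keller's eigenvalue problem \cite{Keller}. We use the real resolvent as in \cite{EW,Mandel}, and a temporary constraint in the spirit of \cite{dPF}. No uniqueness, nondegeneracy or stability of the filament is assumed.

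\medskip

Section 2 gives a condition on the straight filaments and checks it for explicit media. Section 3 collects the estimates, and section 4 constructs the torus (theorem \ref{T1}). Section 5 derives the solutions of finite energy (theorem \ref{T2}) and two limits on the proposal of \cite{MB} (theorems \ref{T3} and \ref{T4}).

\section{Filaments of light and the condition for closing them.}
Fix $0\le\eta\le1$ and a smooth, strictly increasing function $\chi$ from $[0,\infty)$ onto a bounded interval $[0,\kappa)$, with
\begin{equation}
\chi'(I)\le \frac{C}{1+I},\qquad \int_0^\infty(\kappa-\chi(I))\,dI=\infty.\label{chi}
\end{equation}
The real fields are $\sqrt2\re(Ee^{-it})$ and $\sqrt2\re(He^{-it})$, in units where the frequency and the speed of weak light are 1. The permittivity and permeability are
\[
\epsilon=1+V,\qquad \mu=1+\eta V,\qquad V=\chi(|E|^2+\eta|H|^2).
\]
Set $u=(E,H)$, $Pu=(E,\sqrt\eta H)$ and $Mu=(i\curl H,-i\curl E)$. Maxwell's equations are
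\begin{equation}
Mu=A(u),\qquad A(u)=u+\chi(|Pu|^2)P^2u.\label{max}
\end{equation}
They imply $\dv\epsilon E=\dv\mu H=0$. When $\eta=1$, the whole construction is carried out in the subspace $H=-iE$, which all our operators preserve.

The symbol of $M$ is Hermitian, with eigenvalues $0,\pm|\xi|$, and
\begin{equation}
(M-1)(M+1+\nabla\dv)=-\Delta-1,\label{fact}
\end{equation}
where $\nabla\dv$ acts on $E$ and $H$ separately.

The {\it cost} of a profile $0\le V\le\kappa$ is $\int\Phi(V)$, where $\Phi(V)=\int_0^V\chi^{-1}$. The function $\Phi$ is convex, and (\ref{chi}) gives
\begin{equation}
\fl \Phi(V)\ge cV^2,\qquad \Phi(\kappa)=\infty,\qquad \Phi(\chi(I))=I\chi(I)-\int_0^I\chi\le CI^2.\label{Phi}
\end{equation}

A straight filament has the form $e^{ikx_2}v(y)$, with $y=(x_1,x_3)$, $v\in L^2(\R^2)$ and $k>1$. On such fields $M-1$ has a bounded inverse $K_k$. We say that $V(y)$ {\it guides} $k$ if some $g\ne0$ in $L^2(\R^2)$ satisfies
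\[
\langle K_kw,w\rangle\ge\|g\|_2^2,\qquad w=V^{1/2}Pg.
\]
Set
\[
\sigma(k)=\frac1k\inf\Bigl\{\int_{\R^2}\Phi(V):\ V\mbox{ guides }k\Bigr\},
\]
with $\inf\emptyset=\infty$. A loop of $m$ wavelengths has length $2\pi m/k$, so its expected cost is $2\pi m\sigma(k)$. Our only further hypothesis is the {\it closing condition}: for some $k_0>1$,
\begin{equation}
\sigma_*:=\inf_{k\ge k_0}\sigma(k)<\sigma(k_0).\label{close}
\end{equation}
We check it, with $k_0=2$, for two families of media.

\step{A trial field}
Set $\psi=(1-k^2|y|^2/3)_+$. Its support is a disc of area $3\pi/k^2$, and $\|\nabla\psi\|_2^2=2k^2\|\psi\|_2^2$. With $e_+=(e_3+ie_1)/\sqrt2$, set
\[
a=\psi e_++\frac ik(e_+\cdot\nabla\psi)e_2.
\]
Then $e^{ikx_2}a$ has no divergence and $\|a\|_2^2=2\|\psi\|_2^2$. For $\xi=(\xi_1,k,\xi_3)$, the vector $i\hat a\times\overline{\hat a}$ is parallel to $\xi$ and has second component $|\hat\psi|^2$. Hence
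\begin{equation}
\overline{\hat a}\cdot(i\xi\times\hat a)=|\xi|^2|\hat\psi|^2/k.\label{hel}
\end{equation}
The trial profile is $V=\kappa/2$ on the disc and $0$ elsewhere.

\step{The saturated Kerr law $\chi=\kappa I/(1+I)$}
Here $\Phi=-V-\kappa\log(1-V/\kappa)\ge V^2/(2\kappa)$. At transverse wave number $s$, the symbol of $K_2$ is at most $(\sqrt{4+s^2}-1)^{-1}\le2/(\sqrt3s)$. The multiplier $1/s$ has kernel $1/(2\pi|y|)$. The sharp Hardy--Littlewood--Sobolev inequality \cite{Lieb} in the plane,
\[
\int\!\!\int\frac{|w(y)||w(y')|}{|y-y'|}\,dy\,dy'\le2\sqrt\pi\,\|w\|_{4/3}^2,
\]
therefore gives $\langle K_2w,w\rangle\le2(3\pi)^{-1/2}\|V\|_2\|g\|_2^2$. A profile guiding 2 thus has $\int V^2\ge3\pi/4$, and $\sigma(2)\ge3\pi/(16\kappa)$.

For the trial profile take $g=V^{-1/2}(a,-ia)$. Then $\|g\|_2^2=8\|\psi\|_2^2/\kappa$, while (\ref{fact}) and (\ref{hel}) give $\langle K_kw,w\rangle\ge2\sqrt\eta\|\psi\|_2^2/k$. Suppose $\kappa\eta^{3/2}\ge200$. The profile guides $k=\kappa\sqrt\eta/4\ge50$, and
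\[
\sigma(k)\le\frac{192\pi(\log2-1/2)}{\kappa^2\eta^{3/2}}<\frac{37.1\,\pi}{200\,\kappa}<\frac{3\pi}{16\kappa}.
\]

\step{The steeper law $\chi=\kappa I^3/(1+I)^3$, with $\eta\kappa\le1/2$}
In this paragraph the constants are absolute and $\kappa$ is large. For $w=(w_1,w_2)$, (\ref{fact}) and $H^1(\R^2)\subset L^8$ give
\[
\langle K_2w,w\rangle\le C\|w_1\|_{H^{-1}}^2+\|w_2\|_2^2\le(C\|V\|_{4/3}+1/2)\|g\|_2^2.
\]
As $\Phi\ge c\kappa^{-1/3}V^{4/3}$, we get $\sigma(2)\ge c\kappa^{-1/3}$. For the trial profile take $g=V^{-1/2}(a,0)$. Then $\|g\|_2^2=4\|\psi\|_2^2/\kappa$, and Jensen's inequality gives $\langle K_kw,w\rangle\ge\|\psi\|_2^2/(3k^2)$. So $k=(\kappa/12)^{1/2}$ is guided, and $\sigma(k)\le C\kappa^{-1/2}<\sigma(2)$. We have proved:

\begin{proposition}\label{P1}
Conditions (\ref{chi}) and (\ref{close}) hold for $\chi=\kappa I/(1+I)$ whenever $\kappa\eta^{3/2}\ge200$. They hold for $\chi=\kappa I^3/(1+I)^3$ whenever $\kappa$ exceeds an absolute constant and $0\le\eta\kappa\le1/2$.
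\end{proposition}

\section{Mathematical settings}
Assume (\ref{chi}) and (\ref{close}). From now on $m$ is a large integer, and $c,C$ are positive constants independent of $m$.

Let $(\rho,\varphi,z)$ be cylindrical coordinates and ${\cal R}_\varphi$ the rotation about the $z$ axis. An {\it $m$-field} satisfies $u({\cal R}_\varphi x)=e^{im\varphi}{\cal R}_\varphi u(x)$, where both $E$ and $H$ are rotated. The square integrable $m$-fields form the space $L^2_m$. Fix $1/k_0<\theta<1$ and define the balls $\Lambda=B_{m/k_0}$ and $\Omega=B_{\theta m}$. An axisymmetric profile on $\R^3$ is {\it admissible} if
\begin{equation}
0\le V\le\kappa,\qquad\int_{\R^3\setminus\Lambda}V^2\le m^{-3}.\label{adm}
\end{equation}

\step{The resolvent}
Set $Kw=(M+1+\nabla\dv)(G*w)$, with $G=\cos|x|/(4\pi|x|)$. By (\ref{fact}), $(M-1)Kw=w$, and $K(M-1)v=v$ when $v$ has compact support.

Choose a smooth radial cut-off $0\le\beta(\xi)\le1$, equal to 1 near $|\xi|\le1$ and supported in $|\xi|\le\theta^{-1/2}$. Split $K=K^\flat+K^\sharp$, with $K^\flat=K\beta(-i\nabla)$. Then $K^\flat w=G*S*w$ for a Schwartz matrix $S$. The inequality $\|G*f\|_4\le C\|f\|_{4/3}$ of Kenig, Ruiz and Sogge \cite{KRS} shows that $K^\flat$ is bounded from $L^{4/3}$ to $L^4$. The operator $K^\sharp$ is bounded on $L^2$. Both are symmetric. The only positive eigenvalue of the symbol of $K^\sharp$ is $(1-\beta)/(|\xi|-1)$, so
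\begin{equation}
\langle K^\sharp w,w\rangle\le C\|w\|_2\|w\|_{H^{-1}}.\label{sharp}
\end{equation}

Let $f\in L^2_m$ vanish outside $\Omega$. Its circular components have angular orders $l\ge m-1$. Integration in $\varphi$ puts a factor $J_l(s)$ into $\hat f(\xi)$, with $0\le s\le\theta^{1/2}m$ on the support of $\beta$. Shifting the contour in Bessel's integral gives $|J_l(s)|\le e^{s\sinh\alpha-l\alpha}$, which is at most $Ce^{-cm}$ for a small fixed $\alpha>0$. Hence $\|S*f\|_2\le Ce^{-cm}\|f\|_1$. Interpolating with $\|S*f\|_1\le C\|f\|_1$ and absorbing powers of $m$, we obtain
\begin{equation}
\|K^\flat f\|_4\le Ce^{-cm}\|f\|_2.\label{bessel}
\end{equation}

Let $V$ be admissible, $g\in L^2_m$ and $w=V^{1/2}Pg$. The part of $w$ in $\Lambda$ obeys (\ref{bessel}), and the rest has $L^{4/3}$ norm at most $m^{-3/4}\|g\|_2$. Thus $\|K^\flat w\|_4\le Cm^{-3/4}\|g\|_2$. Writing $\|v\|_*=\|v\|_{L^2(\Omega)}+\|v\|_{L^2+L^4}$, we get
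\begin{equation}
\|Kw\|_*\le C\|g\|_2,\qquad|\langle K^\flat w,w\rangle|\le Cm^{-3/2}\|g\|_2^2.\label{star}
\end{equation}
So $T_V=V^{1/2}PKPV^{1/2}$ is self-adjoint on $L^2_m$, with $\|T_V\|\le C$. Let $\lambda(V)$ be the top of its spectrum.

Suppose $\lambda(V)\le1/2$ and $v=K(VP^2v+f)$, with $f$ as in (\ref{bessel}) and $g=V^{1/2}Pv\in L^2_m$. Then $(1-T_V)g=V^{1/2}PKf$, whose norm is at most $C\|f\|_2$ by (\ref{bessel}). Hence $\|g\|_2\le C\|f\|_2$ and
\begin{equation}
\|v\|_*\le C\|f\|_2.\label{coer}
\end{equation}

\step{Dilute profiles do not trap}
A smooth, compactly supported $m$-field $f$ satisfies $(m-1)|f|\le\rho|\nabla f|$. Set $h=|f|^4$. The Cauchy--Schwarz inequality and the planar Sobolev inequality for $\rho h$ give
\[
\fl \int h^{3/2}\rho\,d\rho\,dz\le\int|\nabla(\rho h)|\,d\rho\,dz\,\Bigl(\int h\,d\rho\,dz\Bigr)^{1/2}\le Cm^{-1/2}\bigl(\|f\|_6^3\|\nabla f\|_2\bigr)^{3/2}.
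\]
So $\|f\|_6\le Cm^{-1/3}\|\nabla f\|_2$, and by interpolation $\|f\|_4\le Cm^{-1/4}\|f\|_{H^1}$.

Tile the half-plane $(\rho,z)$ by unit squares, and call {\it cells} the solid tori $Q$ that they generate. Apply the last inequality to $f$ cut off near each cell, and sum:
\[
\int V|f|^2\le C[V]^{1/2}\|f\|_{H^1}^2,\qquad[V]=\sup_Q\frac1m\int_QV^2.
\]
By duality $\|w\|_{H^{-1}}\le C[V]^{1/4}\|g\|_2$. By (\ref{sharp}) and (\ref{star}), there is a $\delta>0$ such that, for admissible $V$,
\begin{equation}
[V]\le\delta\quad\Longrightarrow\quad\lambda(V)\le1/2.\label{dilute}
\end{equation}
Call $Q$ {\it heavy} if $\int_QV^2>\delta m$. Every heavy cell meets $\Lambda$. If $X$ is their union, applying (\ref{dilute}) to $V1_{\R^3\setminus X}$ gives
\begin{equation}
\langle T_Vg,g\rangle\le\frac12\|g\|_2^2+C\|g\|_2\|g\|_{L^2(X)}.\label{heavy}
\end{equation}

\step{Weak limits}
Let $0\le V_j\le\kappa$, let $u_j,g_j$ be bounded in $L^2_{\rm loc}$, and set $w_j=V_j^{1/2}Pg_j$. Suppose that
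\[
Mu_j=u_j+w_j,\qquad g_j-V_j^{1/2}Pu_j\to0\mbox{ in }L^2_{\rm loc}.
\]
Let $V,u,f$ be weak limits of $V_j,u_j,V_j^{1/2}g_j$ along a subsequence, and $w=Pf$.

The div--curl lemma \cite{Murat} says that the scalar product of two weakly convergent sequences in $L^2_{\rm loc}$ converges in distributions to the product of the limits, if the curls of one and the divergences of the other are bounded in $L^2_{\rm loc}$. It applies to $\re(Mu_j\cdot\bar u_j)=|u_j|^2+|g_j|^2+o(1)$. For test functions $\zeta\ge0$, lower semicontinuity of $\int\zeta|u_j|^2$ then gives
\[
\limsup\int\zeta|g_j|^2\le\int\zeta\re(w\cdot\bar u).
\]
For any constant vector $p$ we have $|g_j|^2\ge2\re(V_j^{1/2}g_j\cdot\bar p)-V_j|p|^2$. Pass to the limit and take the supremum over a countable dense set of $p$. This shows that $f=V^{1/2}g$ for a field $g$, taken to vanish where $V$ does, with
\begin{equation}
\fl w=V^{1/2}Pg,\qquad|g|^2\le\re(w\cdot\bar u),\qquad w\ne0\mbox{ unless }g_j\to0\mbox{ in }L^2_{\rm loc}.\label{weak}
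\end{equation}

\step{Straightening a large ring}
Let $x_m=(R_m,0,z_m)$, with $m/R_m\to k\in(1,\infty)$ and $|x_m|\le m/k_0+1$. Let $d$ be the distance to the circle $\Gamma_m=\{\rho=R_m,\ z=z_m\}$. Near $x_m$, the coordinates $(\rho-R_m,R_m\varphi,z-z_m)$ tend to Cartesian ones, and $m\varphi$ tends to $kx_2$.

Consequently, if $m$-fields satisfy $\|v_m\|^2_{L^2(\Omega)}\le Cm$, then $v_m(x_m+\cdot)$ is bounded in $L^2_{\rm loc}$. Its weak limits are $e^{ikx_2}v(y)$, where $v\in L^2(\R^2)$ is a weak limit of the meridian sections. Likewise axisymmetric profiles have limits $V(y)$, and by convexity
\begin{equation}
\liminf\frac1{2\pi R_m}\int_{d<r}\Phi(V_m)\ge\int_{|y|<r}\Phi(V)\qquad\mbox{for every }r.\label{lsc}
\end{equation}

\step{Regularity}
Let an $m$-field $u$ solve (\ref{max}), with $L^2$ norm at most $N$ on every unit ball. We show that $u$ is smooth and that, uniformly in $m$,
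\begin{equation}
|\partial^\alpha u(x)|\le C_{\alpha,N}\,U,\qquad U=\|u\|_{L^2(B_{20}(x))}.\label{reg}
\end{equation}
The linear elliptic estimates used here are in \cite{Giaquinta}.

By (\ref{chi}), the real Jacobian $DA$ is symmetric and $1\le DA\le C$. On a ball, take the Helmholtz decomposition $u=\nabla p+v$. Since $|\curl v|\le C|u|$, we have $\|\nabla v\|_q\le C\|u\|_q$ for $2\le q\le6$. Difference quotients in $\dv A(\nabla p+v)=0$ give $u\in H^1_{\rm loc}\subset L^6_{\rm loc}$ and
\begin{equation}
\dv(DA(u)\nabla\partial_jp)=-\dv(DA(u)\partial_jv).\label{diff}
\end{equation}
The Caccioppoli and Meyers estimates for this system give a fixed $q\in(2,8/3]$ such that, for all $x'$ and $r\le1$,
\begin{equation}
\fl D(r):=\Bigl(r^{-3}\int_{B_r(x')}|\nabla u|^q\Bigr)^{1/q}\le\frac Cr\Bigl(r^{-3}\int_{B_{2r}(x')}|u|^2\Bigr)^{1/2}.\label{meyers}
\end{equation}

Let $x_0\in B_3(x)$ lie on the axis, and set $s=|\cdot-x_0|$. Decompose $u$ on $B_6(x_0)$, with $p$ of mean zero, so that $p$ and $v$ inherit the symmetry. Then $|p|\le s|\nabla p|/m$. Also $v\in W^{1,6}\subset C^{1/2}$ vanishes on the axis, so $|v|\le CUs^{1/2}$. Test $\dv A(u)=0$ with $\zeta^2(s+s_0)^{-7/2}\bar p$, where $s_0>0$ and $\zeta$ is a cut-off in $B_6(x_0)$ equal to 1 on $B_5(x_0)$. We have $\re(A(u)\cdot\nabla\bar p)\ge|u|^2/2-C|v|^2$. The term from differentiating $(s+s_0)^{-7/2}$ carries a factor $1/m$ and is absorbed. Letting $s_0\to0$ gives
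\[
\int_{B_5(x_0)}s^{-7/2}|u|^2\le CU^2.
\]

Now let $x'\in B_2(x)$ and $r_1=\min(\rho(x'),1)$. The last bound and (\ref{meyers}) give $D(r)\le CUr^{-3/4}$ for $r_1\le r\le1$. For $r<r_1$, the ball $B_{r_1}(x')$ contains at least $cr_1/r$ disjoint rotated copies of $B_r(x')$. As $|\nabla u|$ is axisymmetric, $D(r)\le C(r_1/r)^{2/q}D(r_1)$. Since $2/q\ge3/4$, both cases give $D(r)\le CUr^{-2/q}$. By Morrey's criterion, $u$ is H\"older continuous with exponent $1-2/q$ and norm at most $CU$. Schauder estimates, applied alternately to $v$ and to (\ref{diff}), give (\ref{reg}).

\section{Closing the filament into a torus.}
We look for the cheapest profile that traps an $m$-field:
\[
{\cal C}_m=\inf\Bigl\{\int_{\R^3}\Phi(V):\ V\mbox{ admissible},\ \lambda(V)\ge1\Bigr\}.
\]

\step{An upper bound}
By (\ref{close}), there are $k>k_0$ and a profile $V$ guiding $k$ with $k^{-1}\int\Phi(V)$ as close to $\sigma_*$ as we wish. With $f=V^{1/2}g$, we have $\langle K_kPf,Pf\rangle\ge\int|f|^2/V>0$. Since $V<\kappa$ almost everywhere, a small increase of $V$ on a set where $f\ne0$ makes the first inequality strict, at small extra cost. We may then cut $V$ and $f$ off outside a large disc.

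Centre this disc at $\rho=R_m=m/k$, $z=0$. Extend $V$ to an axisymmetric $V_m$, and $g=V^{-1/2}f$ to an $m$-field $g_m$. Their supports lie in $\Lambda$. By (\ref{star}), $K(V_m^{1/2}Pg_m)$ can be straightened. Every limit $v$ lies in $L^2(\R^2)$ and solves $(M-1)v=Pf$, so it is $K_kPf$. Therefore
\[
\frac{\langle T_{V_m}g_m,g_m\rangle}{\|g_m\|_2^2}\to\frac{\langle K_kPf,Pf\rangle}{\|g\|_2^2}>1.
\]
The cost of $V_m$ is $2\pi R_m(\int\Phi(V)+o(1))$. Hence
\begin{equation}
\limsup{\cal C}_m/m\le2\pi\sigma_*.\label{upper}
\end{equation}

\step{The minimum is attained}
Fix $m$ and a minimizing sequence $V_j$. Dividing $V_j$ by $\lambda(V_j)$, we may assume $\lambda(V_j)=1$. Choose unit vectors $g_j$ with $(T_{V_j}-1)g_j\to0$. By (\ref{heavy}), they keep a fixed part of their norm in $\Omega$. The fields $w_j=V_j^{1/2}Pg_j$ are bounded in $L^2\cap L^{4/3}$, so along a subsequence $w_j\rightharpoonup w$ and $u_j=Kw_j\rightharpoonup u=Kw$.

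The weak limit $V$ is admissible and costs at most ${\cal C}_m$. Integrating (\ref{weak}) gives $0<\|g\|_2^2\le\langle T_Vg,g\rangle$, so $V$ is a minimizer. Moreover $\lambda(V)=1$, since otherwise $V/\lambda(V)$ would be cheaper. Thus $T_Vg=g$, that is,
\begin{equation}
u=K(VP^2u),\qquad 0\ne g=V^{1/2}Pu\in L^2_m.\label{pair}
\end{equation}
Call $(V,u)$ an {\it optimal pair} if $V$ is a minimizer and (\ref{pair}) holds.

\step{The mode induces its own profile}
Let $(V,u)$ be optimal. Call $h$ {\it allowed} if it is bounded and axisymmetric, vanishes outside a bounded set on which $V$ is bounded away from $\kappa$, and $V+sh$ is admissible for small $s>0$. For $g_s=(V+sh)^{1/2}Pu$, (\ref{pair}) gives
\[
\langle T_{V+sh}g_s,g_s\rangle-\|g_s\|_2^2=s\int h|Pu|^2+O(s^2).
\]
By minimality, $\int h|Pu|^2>0$ implies $\int h\Phi'(V)\ge0$.

By (\ref{dilute}), $g$ does not vanish identically in $\Lambda$. So there is an axisymmetric set $Z\subset\Lambda$ of positive measure on which $Pu\ne0$ and $V$ is bounded away from $0$ and $\kappa$. Set $\nu=\int_Z\Phi'(V)/\int_Z|Pu|^2>0$. Adding any real multiple of $1_Z$ to an allowed $h$ leaves it allowed. Choosing the multiple so that $\int h|Pu|^2$ decreases to zero, we find
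\[
\int h\,(\Phi'(V)-\nu|Pu|^2)\ge0\qquad\mbox{for every allowed }h.
\]
We may lower $V$ wherever it is positive. We may raise it in $\Lambda$, and everywhere if the integral constraint in (\ref{adm}) is strict. After multiplying $u$ by $\sqrt\nu$, we therefore have
\begin{equation}
V\le\chi(|Pu|^2),\label{EL}
\end{equation}
with equality in $\Lambda$, and with equality everywhere if that constraint is strict. The next two steps prepare its removal.

\step{There is a single ring}
For each $m$ choose an optimal pair $(V_m,u_m)$, normalized as in (\ref{EL}). By (\ref{Phi}) and (\ref{upper}), the number of heavy cells is bounded. By (\ref{heavy}), one of them carries a fixed fraction of $\|g_m\|_2$. Let $\Gamma_m$ be its central circle. Since the cell is heavy and meets $\Lambda$, we have $R_m\ge cm$ and $|x_m|\le m/k_0+1$.

Pass to a subsequence with $m/R_m\to k\ge k_0$. Set $N_m=m^{-1/2}\|g_m\|_2$, and straighten $V_m$, $u_m/N_m$ and $g_m/N_m$, as (\ref{star}) permits. The last sequence does not tend to zero locally. So in (\ref{weak}) we have $w\ne0$ and $u=K_kw$, and the limit $V$ guides $k$. By (\ref{lsc}) and (\ref{upper}),
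\begin{equation}
\fl k\sigma_*\le k\sigma(k)\le\int_{\R^2}\Phi(V)\le\liminf\frac{{\cal C}_m}{2\pi R_m}\le\limsup\frac{{\cal C}_m}{2\pi R_m}\le k\sigma_*.\label{chain}
\end{equation}
All these are equalities. In particular $\sigma(k)=\sigma_*>0$, and $k>k_0$ by (\ref{close}). By (\ref{lsc}), the cost outside a wide enough tube $d<r$ is an arbitrarily small fraction of $m$.

The numbers $N_m$ are bounded along this subsequence. Indeed $w\ne0$, while $V_m\to0$ in $L^2(\R^3\setminus\Lambda)$. So the integral of $|Pu_m|/N_m$ over $\Lambda\cap B_r(x_m)$ is bounded below for some fixed $r$. The local $L^2$ bound and the symmetry then give $|Pu_m|\ge cN_m$ on a subset of $\Lambda$ of volume at least $cm$. Equality in (\ref{EL}) gives ${\cal C}_m\ge cm\,\Phi(\chi(c^2N_m^2))$, and $\Phi(\kappa)=\infty$.

Every subsequence has a further subsequence with these properties. Hence ${\cal C}_m/m\to2\pi\sigma_*$, and there is one constant $b$ such that, for all large $m$,
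\begin{equation}
\fl \|u_m\|_*^2\le bm,\qquad R_m\le\frac m{k_0}-\frac mb,\qquad\int_{d>b}V_m^2\le\delta m.\label{unif}
\end{equation}

\step{The field decays away from the ring}
We use Agmon's method of exponential weights, and drop the index $m$ on $u$ and $V$. By (\ref{dilute}) and (\ref{unif}), estimate (\ref{coer}) applies to $V'=V1_{d>b}$.

Set $\phi=\gamma\min(d,\theta m-|x|)$, with $0<\gamma<1$. Let $\zeta$ be an axisymmetric cut-off with bounded gradient. It vanishes where $d\le b$ or $|x|\ge\theta m$, and equals 1 where $d\ge b+1$ and $|x|\le\theta m-1$. The field $v=e^\phi\zeta u$ has compact support, so
\[
v=K(V'P^2v+f),\qquad|f|\le\gamma|v|+e^\phi|\nabla\zeta||u|,
\]
where $f=[M,e^\phi\zeta]u$ is the commutator term. The weight $e^\phi$ is bounded where $\zeta\ne1$. For a small fixed $\gamma$, (\ref{coer}) and (\ref{unif}) give $\|e^\phi u\|_{L^2(\Omega)}\le C\sqrt m$.

Set $r_m=(\theta+1/k_0)m/2$. We have $\phi\ge cd$ for $|x|\le r_m+1$, and $d\ge cm$ for $|x|\ge r_m$. Let the radial cut-off $\zeta_1$ rise from 0 to 1 on $r_m\le|x|\le r_m+1$. Set $u''=\zeta_1u$ and $u'=u-u''$. Subtracting $u'=K(M-1)u'$ from (\ref{pair}) gives
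\[
u''=K(V'P^2u''+[M,\zeta_1]u).
\]
The last source is supported in $\Omega$ and is exponentially small. Using (\ref{coer}) again, we have
\begin{equation}
\|e^{cd}u'\|_2\le C\sqrt m,\qquad\|u''\|_{L^2+L^4}\le Ce^{-cm}.\label{decay}
\end{equation}

\step{Removing the constraint}
By (\ref{EL}), $V^2\le C\min(1,|u|^4)$. So (\ref{decay}) gives $\int_{d\ge m/b}V^2\le Ce^{-cm}<m^{-3}$. Translate $(V,u)$ along the axis so that $z_m=0$. This preserves the cost, $\lambda(V)$ and (\ref{pair}). By (\ref{unif}), every point outside $\Lambda$ now has $d\ge m/b$. The translated pair is therefore optimal, and its integral constraint is strict.

Hence $V=\chi(\nu|Pu|^2)$ everywhere, for some $\nu>0$. We have $\nu=1$, because $V=\chi(|Pu|^2)>0$ on a set of positive measure. Thus $u$ solves Maxwell's equations (\ref{max}) in all of $\R^3$.

\step{Pointwise bounds}
If $d(x)\le R_m/2$, the ball $B_{20}(x)$ has at least $cm$ disjoint rotated copies. Otherwise the factor $\sqrt m$ in (\ref{decay}) is absorbed by the exponential. In both cases $\|u'\|_{L^2(B_{20}(x))}\le Ce^{-cd(x)}$. The function $\tau_m(x)=\|u''\|_{L^2(B_{20}(x))}$ is $O(e^{-cm})$ in $L^4\cap L^\infty$. So (\ref{reg}) bounds every derivative of $u$ by a multiple of $e^{-cd}+\tau_m$.

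The straightened fields therefore converge, with all derivatives, along subsequences. Each limit solves (\ref{max}) and is not zero, because its profile guides $k$. Moving $\Gamma_m$ by a bounded distance, we may assume $|u_m|\ge c$ on it.

\step{The energy}
Set $\Pi=\epsilon|E|^2+\mu|H|^2$. By (\ref{Phi}), $A(u)$ is the gradient of $F=(\Pi-\Phi(V))/2$ with respect to $u$. The energy density is its Legendre transform,
\[
{\cal W}=\Pi-F=(\Pi+\Phi(V))/2.
\]
Consider the stress tensor $\Sigma=\re(\epsilon E\otimes\bar E+\mu H\otimes\bar H)-F\,{\rm Id}$. For any smooth solution,
\[
\fl \dv\Sigma=-\re(\epsilon E\times\curl\bar E+\mu H\times\curl\bar H)=\re\bigl(i\epsilon\mu(E\times\bar H+\bar E\times H)\bigr)=0,
\]
so that
\begin{equation}
\dv(\Sigma x)=(3\Phi(V)-\Pi)/2.\label{virial}
\end{equation}
Integrate this over $B_m$. The boundary term is exponentially small, and by (\ref{Phi}) so is the cost outside $B_m$. Hence $\int_{B_m}{\cal W}=2{\cal C}_m+O(e^{-cm})$. We have proved the main result.

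\begin{theorem}\label{T1}
Assume (\ref{chi}) and (\ref{close}), as holds for the media of proposition \ref{P1}. For every large integer $m$, Maxwell's equations (\ref{max}) have a smooth $m$-field solution $u_m$ on $\R^3$, with $H=-iE$ if $\eta=1$, and there is a circle $\Gamma_m$ of radius $R_m\in[cm,m/k_0]$ about the axis, such that:

(i) $|u_m|\ge c$ on $\Gamma_m$, and for every multi-index $\alpha$,
\[
\fl |\partial^\alpha u_m(x)|\le C_\alpha\bigl(e^{-c\,{\rm dist}(x,\Gamma_m)}+\tau_m(x)\bigr),\qquad\|\tau_m\|_4+\|\tau_m\|_\infty\le Ce^{-cm}.
\]

(ii) Every subsequence has a further subsequence along which $m/R_m\to k>k_0$, with $\sigma(k)=\sigma_*$, and $u_m$, seen from a point of $\Gamma_m$, converges in $C^\infty_{\rm loc}$ to a nonzero, exponentially localized straight filament of wave number $k$.

(iii) The energy $W_m$ in the ball $B_m$ is $4\pi\sigma_*m+o(m)$, with $\sigma_*>0$.
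\end{theorem}

Part (iii) is a precise form, at fixed frequency, of the quantization proposed in \cite{MB}. The proof leaves some questions open:

- is the torus stable under perturbations of the initial field?

- can a filament close into a twisted or knotted curve?

\section{The torus as a particle: lifetime and limits}
\step{Finite energy and exponentially long life}
Take $\eta=1$, and consider real fields ${\cal U}=({\cal E},{\cal H})$ in a medium with an instantaneous response $n=1+\chi(|{\cal E}|^2+|{\cal H}|^2)$:
\begin{equation}
\fl \partial_t(n{\cal E})=\curl{\cal H},\qquad\partial_t(n{\cal H})=-\curl{\cal E},\qquad\dv n{\cal E}=\dv n{\cal H}=0.\label{time}
\end{equation}
Since $H=-iE$, the field ${\cal U}_m=\sqrt2\re(u_me^{-it})$ has $|{\cal U}_m|^2=|u_m|^2$ at all times. As for circularly polarized light, no harmonics are generated, and ${\cal U}_m$ is an exact periodic solution of (\ref{time}).

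The system is symmetric hyperbolic, because $n\,{\cal U}=A({\cal U})$ and $DA\ge1$. Signals travel at speed at most 1. Indeed, the difference $Z=(Z_1,Z_2)$ of two smooth solutions satisfies $\partial_t(\bar AZ)=(\curl Z_2,-\curl Z_1)$ with a symmetric matrix $\bar A\ge1$, and its flux obeys $|Z_1\times Z_2|\le Z\cdot\bar AZ/2$. By the standard energy estimates \cite{Kato75}, smooth compactly supported data with small $H^3$ norm $s$ have a smooth solution for $|t|\le c'/s$.

Set $L=e^{cm/2}$, with $c$ as in theorem \ref{T1}(i). Let $\zeta$ be smooth, supported in $1/2<|x|<6$ and equal to 1 for $1\le|x|\le5$. As $A$ is a diffeomorphism of $\R^6$, we can define data by
\[
A({\cal U}'(0))=\sqrt2\re M\bigl(\zeta(x/L)u_m\bigr).
\]
They satisfy the divergence conditions and equal ${\cal U}_m(0)$ for $L<|x|<5L$. By H\"older's inequality their $H^3$ norm is at most $CL^{3/4}e^{-cm}=o(1/L)$. So ${\cal U}'$ exists for $|t|\le L$, and it equals ${\cal U}_m$ for $2L<|x|<4L$. Glue ${\cal U}_m$ inside to ${\cal U}'$ outside. The energy is conserved, and at $t=0$ the part outside $B_m$ is exponentially small. This proves:

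\begin{theorem}\label{T2}
Assume (\ref{chi}) and (\ref{close}) with $\eta=1$, for example $\chi=\kappa I/(1+I)$ with $\kappa\ge200$. There is $c>0$ such that, for every large $m$, the system (\ref{time}) has a smooth solution for $|t|\le e^{cm}$, compactly supported in space, with total energy $W_m+o(1)$. Throughout this time it coincides exactly with the periodic torus ${\cal U}_m$ in the ball $|x|\le e^{cm}$.
\end{theorem}

\step{The tail cannot be removed}
Now let $\epsilon$ and $\mu$ be any smooth positive functions of $(|E|^2,|H|^2)$, equal to 1 at zero field. Let $u\in L^2$ solve $Mu=(\epsilon E,\mu H)$ and be bounded with all its derivatives. We show that $u=0$.

Use the classical substitution $Y=(\epsilon^{1/2}E,\mu^{1/2}H)$, as in \cite{CP}. With $a=\nabla\epsilon/(2\epsilon)$,
\[
\curl Y_1=a\times Y_1+i(\epsilon\mu)^{1/2}Y_2,\qquad\dv Y_1=-a\cdot Y_1,
\]
and similarly for $Y_2$. In $\Delta Y_1=\nabla\dv Y_1-\curl\curl Y_1$ the terms $(a\cdot\nabla)Y_1$ cancel. The remaining first derivatives of $Y$ are curls and divergences. Therefore
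\[
(\Delta+1)Y={\cal V}Y,\qquad|{\cal V}|\le C(|u|^2+|\nabla u|^2+|\nabla^2u|^2),
\]
for a matrix ${\cal V}$ with bounded derivatives. It follows that $Y,u\in H^2$ and ${\cal V}\in L^1\cap L^\infty$.

Since $Y$ is the $L^2$ limit of $(\Delta+1+is)^{-1}{\cal V}Y$ as $s\to0$, we have, for any $r$,
\[
|Y(x)|\le\frac{C_r}{1+|x|}+\int_{|x'|>r}\frac{|{\cal V}(x')|}{|x-x'|}|Y(x')|\,dx'.
\]
For large $r$ the integral operator has norm at most $1/4$ on $L^\infty$. As $1+|x|\le1+|x'|+|x-x'|$, its norm is at most $1/2$ for the weight $1+|x|$. Iteration gives $Y=O(1/|x|)$. Interior estimates give the same bound for the derivatives, so ${\cal V}=O(|x|^{-2})$.

We finish with Kato's argument \cite{Kato59}, which we recall because $Y$ is a vector. Regard $v(r)=rY(r\,\cdot)$ as an element of $L^2$ of the unit sphere, and let $-{\cal L}$ be the spherical Laplacian. Then $v''+v-r^{-2}{\cal L}v=f$, with $\|f\|\le Cr^{-2}\|v\|$. The function
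\[
J=\|v'\|^2+\|v\|^2-r^{-2}\langle{\cal L}v,v\rangle
\]
is integrable on $(1,\infty)$, and $(rJ)'\ge\|v'\|^2+\|v\|^2+2r\re\langle f,v'\rangle\ge0$ for large $r$. Hence $J\le0$ for large $r$. Next set $v_l=r^lv$ and
\[
{\cal J}_l=r^2\|v_l'\|^2+(r^2-r+l(l+1))\|v_l\|^2-\langle{\cal L}v_l,v_l\rangle.
\]
For large $l$ and all $r\ge1$,
\[
\fl {\cal J}_l'=(4l+2)r\|v_l'\|^2+(2r-1)\|v_l\|^2+2\re\langle r^{l+2}f-rv_l,v_l'\rangle\ge0.
\]
If $v(r_0)\ne0$ for some $r_0\ge1$, we can fix $l$ so that ${\cal J}_l>0$ at $r_0$, hence for all $r\ge r_0$. But
\[
r^{-2l-2}{\cal J}_l=J+\frac lr(\|v\|^2)'+\Bigl(\frac{2l^2+l}{r^2}-\frac1r\Bigr)\|v\|^2,
\]
and $(\|v\|^2)'\le0$ at arbitrarily large $r$, since $\|v\|^2$ is integrable. This is a contradiction. So $Y=0$ for $|x|\ge1$, and the origin was arbitrary.

\begin{theorem}\label{T3}
In any such medium, a monochromatic field of finite energy, bounded with all its derivatives, is zero. In particular the tails in theorem \ref{T1} are not square integrable.
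\end{theorem}

\step{A Kerr filament needs a strong magnetic response}
Return to (\ref{max}), with $\chi$ concave. Then $\Phi(\chi(I))\le I\chi(I)/2$, so
\[
\fl 3\Phi(V)\le\frac32\bigl(a_1\epsilon|E|^2+a_2\mu|H|^2\bigr),\qquad a_1=\frac\kappa{1+\kappa},\quad a_2=\frac{\eta\kappa}{1+\eta\kappa}.
\]
For $r\ge1$, let $0\le\zeta\le1$ equal 1 on $B_r$ and vanish outside $B_{2r}$, with $|\nabla\zeta|\le2/r$. Test (\ref{virial}) and $\dv(E\times\bar H)=i(\mu|H|^2-\epsilon|E|^2)$ with $\zeta$. Up to errors bounded by $C\int_{B_{2r}\setminus B_r}|u|^2$, we get $\int\zeta\epsilon|E|^2=\int\zeta\mu|H|^2$ and
\[
\int\zeta\Pi=3\int\zeta\Phi(V)\le\frac34(a_1+a_2)\int\zeta\Pi.
\]
If $\eta\kappa\le1/2$, then $a_1+a_2<4/3$ and the right side is absorbed. This proves:

\begin{theorem}\label{T4}
If $\chi$ is concave and $\eta\kappa\le1/2$, every smooth solution of (\ref{max}) satisfies $\int_{B_r}|u|^2\le C\int_{B_{2r}\setminus B_r}|u|^2$ for all $r\ge1$, where $C$ depends only on the medium. In particular there is no family of tori as in theorem \ref{T1}.
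\end{theorem}

\section{Conclusion}
A uniform transparent medium can hold a ring of light at rest. The ring is an exact solution of Maxwell's equations. Its tail is unavoidable but exponentially small, and for equal susceptibilities cutting it off leaves a field of finite energy with an exponentially long life. For the saturated Kerr law a magnetic nonlinearity is needed, as Moret-Bailly expected, but it cannot be weak: the tori are absent for $\eta\kappa\le1/2$ and present for $\eta^{3/2}\kappa\ge200$. The exact threshold is not determined here. For a steeper law the magnetic effect may be arbitrarily small, or zero. These media are hypothetical, like that of \cite{MB}, and the results say nothing about the guidance of the torus by a pilot wave.

\end{document}
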